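# Local limit theorems for the giant component of a random hypergraph: growing edge size, explicit rates, and the core

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order and size of the giant component of a random $d$-uniform hypergraph are known to satisfy a local limit theorem when $d$ is fixed. We prove such a theorem uniformly in $d$ and with an explicit relative error. For bounded average degree $c$ it holds whenever $\min\{1,(d-1)c-1\}^3n/d^2\to\infty$, so for constant $c$ it allows every $d=o(\sqrt n)$. We also prove a trivariate local limit theorem that includes the order of the core, answering a question of Bollobás and Riordan. The main tool is an asymptotic formula for the number of connected hypergraphs whose error term is uniform in $d$.

## 1. Introduction

Let $d\ge2$ and $r=d-1$. The random $d$-uniform hypergraph $H_d(n,p)$ contains each possible edge independently with probability $p$, and $H_d(n,m)$ is uniform among those with $m$ edges. The average degree is $c=\binom{n-1}{r}p$, respectively $c=dm/n$. There is a giant component when $rc>1$.

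A hypergraph with $\nu$ vertices and $\mu$ edges has *excess* $k=r\mu-\nu$. Let $C_d(\nu,\mu)$ be the number of connected ones on $[\nu]$. A *core* is a hypergraph without isolated vertices in which every edge contains at least two vertices of degree at least 2. As in [11], the core of a hypergraph is its largest subhypergraph of this kind.

We write $L$ and $M$ for the numbers of vertices and edges of the largest component, with ties broken lexicographically by vertex set. We write $R$ for the number of vertices of its core.

### 1.1 Previous results

Behrisch, Coja-Oghlan and Kang [1] proved the local limit theorem for $(L,M)$ when $d$ is fixed and $rc$ stays in a compact subset of $(1,\infty)$. Karoński and Łuczak [6] had treated a range just above the critical window. Bollobás and Riordan proved the theorem for $rc=1+\varepsilon$ with $\varepsilon\to0$ and $\varepsilon^3n\to\infty$ [3], and for $c\to\infty$ [4].

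Together, these papers determine $C_d(\nu,\mu)$ up to a factor $1+o(1)$ whenever $k\to\infty$. All of them require fixed $d$, and the theorems in [1, 3, 4] give no rate of convergence. For fixed $d$, moderate deviations are discussed in [3] and obtained on the logarithmic scale in [7].

More is known for graphs. Bender, Canfield and McKay [2] found the asymptotics of $C_2(\nu,\mu)$, and de Panafieu [8] gave a complete expansion when $k\asymp\nu$. Pittel and Wormald [10] found the joint local limit law of $(L,M,R)$. Sato and Wormald [11] extended their enumeration method to $d=3$ in part of the sparse range. Bollobás and Riordan [3, §2.1] state as open whether a trivariate local limit theorem can be proved for hypergraphs throughout the range $\varepsilon\to0$, $\varepsilon^3n\to\infty$, or for $d>3$.

### 1.2 New results

Put
$$\chi(x)=\frac x2\coth\frac x2-1,\qquad \psi(x)=\frac{r\chi(x)+\chi(rx)}d .$$
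The function $\psi$ is an increasing bijection of $(0,\infty)$. Given real $\nu,\mu>0$ with $k=r\mu-\nu>0$, define $u$ by $\psi(u)=k/\nu$ and set
$$\alpha=ru,\qquad \Lambda=1+\alpha,\qquad \lambda=\frac{\alpha}{1-e^{-\alpha}},\qquad \lambda_*=\lambda e^{-\alpha}=\lambda-\alpha,\qquad \eta=1-\lambda_*,$$
$$N=\frac{\nu}{1-e^{-u}},\quad T=N-\nu,\quad \kappa=\frac{\eta^3N}{r^2},\quad \beta=\frac{u\psi'(u)}{1+\psi(u)},\quad \gamma=\frac\alpha2+\mathbf 1_{d=2}\frac{\lambda^2-\lambda_*^2}4 .$$

For $c>1/r$, let $\rho\in(0,1)$ solve $\rho=\exp(c(\rho^r-1))$, and put
$$\nu_0=(1-\rho)n,\qquad \mu_0=(1-\rho^d)cn/d .$$
The parameters attached to $(\nu_0,\mu_0)$ carry the subscript $0$. By (3) below,
$$u_0=-\log\rho,\quad N_0=n,\quad \lambda_0=rc,\quad \eta_0=1-rc\rho^r,\quad \kappa_0\asymp\min\{1,rc-1\}^3\,\frac n{d^2}.$$
Let $X=\nu-\nu_0$ and $Y=\mu-\mu_0-c\rho^rX$, and define
$$\Sigma=\begin{pmatrix}\dfrac{\rho n}{\eta_0}+\dfrac{\rho^2(rc-1)n}{\eta_0^2}&\dfrac{\rho u_0n}{\eta_0}\\[2mm] \dfrac{\rho u_0n}{\eta_0}&\mu_0\end{pmatrix},\qquad \Delta^2=(X,Y)\Sigma^{-1}(X,Y)^{\mathsf T},\qquad g(\nu,\mu)=\frac{e^{-\Delta^2/2}}{2\pi\sqrt{\det\Sigma}} .$$
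This is the Gaussian density of [1], written in other coordinates.

In the theorems, $\bar c$ is an arbitrary constant. The constant $\delta>0$, the implied constants and the meaning of "large" depend only on $\bar c$. In particular, **they do not depend on $d$**.

**Theorem 1.** *Let $d\ge2$ and $1/r<c\le\bar c$, and let $\kappa_0$ be large. In $H_d(n,p)$, for all integers $\nu,\mu$ with $\Delta\le\delta\sqrt{\kappa_0}$,*
$$\mathbb P(L=\nu,\ M=\mu)=g(\nu,\mu)\exp\left(O\Big(\frac{1+\Delta^3}{\sqrt{\kappa_0}}\Big)\right).$$

The main theorem of [1] is the case of fixed $d$, bounded $\Delta$ and $rc$ bounded away from 1. There we replace the error $o(1)$ by $O(n^{-1/2})$. In the range of [3] our error is $O((\varepsilon^3n)^{-1/2})$. When $rc$ is bounded we have $\kappa_0\asymp k_0$, so the condition $\kappa_0\to\infty$ says only that the typical excess of the giant tends to infinity.

For the core, put
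$$\Theta=\frac{\lambda_*(\lambda-1)}{u\psi'(u)},\qquad \tau^2=r\nu\lambda_*\Big(1-\frac{\Theta\,\psi(u)}{\eta}\Big).$$

**Theorem 2.** *Let $d\ge2$ and $1<rc\le\bar c$, and let $\kappa_0$ be large.*

*(a) In $H_d(n,p)$, for integers $\nu,\mu$ with $\Delta\le\kappa_0^{1/6}$ and every integer $\nu'\equiv\nu\pmod r$,*
$$\mathbb P(L=\nu,M=\mu,R=\nu')=\frac{r\,g(\nu,\mu)}{\sqrt{2\pi}\,\tau_0}\left[\exp\Big(-\frac{(\nu'-\ell)^2}{2\tau_0^2}\Big)+O\Big(\frac{1+\Delta^3}{\sqrt{\kappa_0}}\Big)\right],$$
*where $\ell=\eta_0\nu+\Theta_0(k-\psi(u_0)\nu)$ is linear in $(\nu,\mu)$. For other $\nu'$ the probability is zero.*

*(b) Theorem 1 and part (a) hold in $H_d(n,m)$ with $g$ replaced by $g\,\rho^{-d/2}\exp(-Y^2/(2m\rho^d))$.*

Part (a) answers the question of Bollobás and Riordan for every $d$. For the enumerative result, define
$$\widetilde C_d(\nu,\mu)=\frac{\eta\, e^{-\gamma}}{\sqrt{2\pi\mu\beta}}\left(\frac{e(N^d-T^d)}{d!\,\mu}\right)^{\mu}\frac{\nu^\nu T^T}{N^N}.$$

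**Theorem 3.** *(a) There is an absolute constant $B$ such that, for all $d,\nu,\mu$ with $k\ge B\Lambda^B$,*
$$C_d(\nu,\mu)=\big(1+O(\Lambda^B/k)\big)\,\widetilde C_d(\nu,\mu),$$
*with an absolute implied constant.*

*(b) If $d\mu/\nu\le\bar c$ and $\kappa$ is large, then $C_d(\nu,\mu)=(1+O(\kappa^{-1/2}))\,\widetilde C_d(\nu,\mu)$.*

For fixed $d$, $\Lambda$ has the order of the average degree. So (a) gives error $O(1/k)$ in the ranges of [1] and [3]. It also covers the dense range of [4] up to and beyond the connectivity threshold.

**Method.** We separate cores from forests, following Wright [13] and Pittel and Wormald [10]. For graphs, de Panafieu [8] wrote the generating function of cores of given excess as a large power and compared it with that of connected cores. We derive a hypergraph analogue with two auxiliary variables. The main work is to estimate it uniformly in $d$ and as the saddle point degenerates. When $\alpha$ is large we instead embed the hypergraph in a larger vertex set, as in [1, 5], and use an observation of Vatutin and Mikhailov [12].

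## 2. Elementary facts about the parameters

We have $\chi(x)\asymp x\chi'(x)\asymp\min\{x,x^2\}$ and $x^2\chi''(x)=O(\chi(x))$. Hence, with absolute constants,
$$\eta\asymp\min\{1,\alpha\}\asymp\alpha/\Lambda,\qquad \psi(u)\asymp u\psi'(u)\asymp u\eta,\qquad u^2\psi''(u)=O(\psi(u)),\qquad k\asymp u\nu\eta. \tag{1}$$
In particular $d\mu/\nu\asymp1+u$. If the average degree is bounded, then
$$\mu\asymp\nu/r,\qquad N\asymp T\asymp\nu/u,\qquad \beta\asymp k/\nu,\qquad \mu\eta^2\asymp\kappa\Lambda,\qquad k\asymp\kappa\Lambda^2. \tag{2}$$
Since $1+\psi(u)=\frac{\alpha}{2d}(\coth\frac u2+\coth\frac\alpha2)$,
$$1+\psi(u)=\frac{\lambda(1-e^{-du})}{d(1-e^{-u})},\qquad rd\mu=N\lambda-T\lambda_*=N\alpha+\nu\lambda_*. \tag{3}$$
The derivatives of $\log\lambda$ and $\eta$ with respect to $\log u$ are $\eta$ and $\lambda_*(\lambda-1)=O(\eta)$, respectively.

Let $\varphi(z)=z^d/d!$, and define $y$ by $y\varphi'(N)=\lambda/r$. Then
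$$y\varphi'(T)=\lambda_*/r,\qquad y(\varphi'(N)-\varphi'(T))=u,\qquad y(\varphi(N)-\varphi(T))=\mu .$$
For $z>\nu$ let
$$h(z)=\mu\log\big(\varphi(z)-\varphi(z-\nu)\big)-z\log z+(z-\nu)\log(z-\nu).$$
Writing $z=\nu/(1-e^{-x})$, we obtain from (3)
$$h'(z)=\frac{x(\psi(u)-\psi(x))}{1+\psi(x)} . \tag{4}$$
Thus $h'(N)=0$. Computing $h''(N)$ both from the definition and from (4) gives
$$h''(N)=\frac{\lambda-1}N+\frac\eta T-\frac{u^2}\mu=\frac{\nu\beta}{NT}. \tag{5}$$
In this notation,
$$\widetilde C_d(\nu,\mu)=\eta e^{-\gamma}(2\pi\mu\beta)^{-1/2}(e/\mu)^\mu\nu^\nu e^{h(N)}. \tag{6}$$

## 3. An exact formula for cores

Generating functions are exponential in the number of vertices, and $w$ marks edges. Let $F_j(t,w)$ count cores of excess $j$. Let $F_j^+$ count those whose components all have positive excess, and $F_j^c$ the connected ones.

Define entire functions $a_l(w,z)$ by
$$\mathcal E(\zeta)=\binom{z/\zeta}{d}\log(1+w\zeta^r)-\frac{w\varphi(z)}{\zeta},\qquad e^{\mathcal E(\zeta)}=\sum_{l\ge0}a_l(w,z)\zeta^l .$$
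The singularity of $\mathcal E$ at $\zeta=0$ is removable, and
$$a_0(w,z)=\exp\Big(-\frac{wz^r}{2(d-2)!}-\mathbf 1_{d=2}\frac{w^2z^2}4\Big).$$

A connected core has nonnegative excess, and it has excess zero exactly when it is a cycle. Cycles of length $l$ have generating function $(wt^r/(d-2)!)^l/(2l)$. Here $l\ge3$ if $d=2$, and $l\ge2$ otherwise. Removing cycle components gives
$$F_j^+(t,w)=\frac{\sqrt{1-wt^r/(d-2)!}}{a_0(w,t)}\,F_j(t,w). \tag{7}$$

Put
$$G=t(e^s-1-s)+w\big(\varphi(t+v)-\varphi(t)-v\varphi'(t)\big).$$
This series has nonnegative coefficients. Let $\operatorname{CT}$ denote the constant term in $s$ and $v$, after expansion in powers of $G/(sv)$.

**Lemma 4.** *We have*
$$F_j(t,w)=\sum_{l=0}^j(j-l)!\,\operatorname{CT}\frac{sv\,a_l(w,t+v)}{(sv-G)^{j-l+1}}, \tag{8}$$
*and, coefficientwise,*
$$F_j(t,w)\le j!\,\operatorname{CT}\frac{sv}{(sv-G)^{j+1}}. \tag{9}$$
*If $G(|t|,|w|,|s|,|v|)<|sv|$, these series converge absolutely, and $\operatorname{CT}$ is the average over the corresponding circles in $s$ and $v$.*

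*Proof.* The generating function $t=t(x,w)$ of rooted trees satisfies $t=xe^{w\varphi'(t)}$. Trees rooted at an edge are counted by $w\varphi(t)$. A tree has excess $-1$, so unrooted trees are counted by $t-rw\varphi(t)$.

Every hypergraph decomposes uniquely into tree components and a core with a rooted tree attached at each vertex. Therefore
$$\sum_{i\ge0}(1+w)^{\binom id}\frac{x^i}{i!}=e^{t-rw\varphi(t)}\sum_jF_j(t,w).$$
Substitute $x=te^{-w\varphi'(t)}$ and use $r\varphi(t)=t\varphi'(t)-\varphi(t)$. With $Z$ a Poisson variable of mean $t$, we get, coefficientwise in $w$,
$$\sum_jF_j=\mathbb E\Big[(1+w)^{\binom Zd}e^{-w\varphi(Z)}\cdot e^{w(\varphi(Z)-\varphi(t)-(Z-t)\varphi'(t))}\Big].$$
The first factor equals $\sum_la_l(w,Z)$. Since $\mathbb E(Z-t)^i=i!\,[s^i]e^{t(e^s-1-s)}$,
$$\sum_jF_j=\sum_{i,l,q\ge0}\frac{i!}{q!}\,[s^iv^i]\,a_l(w,t+v)\,G^q .$$

Give $w,t,v,s$ the degrees $r,-1,-1,0$. Then $F_j$, $a_l$ and $G$ are homogeneous of degrees $j$, $l$ and $-1$. So $F_j$ collects the terms with $i=q+j-l$. Every monomial of $G^q$ has total degree at least $2q$ in $s$ and $v$, so only $l\le j$ contributes. The identity
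$$\sum_{q\ge0}\frac{(q+j-l)!}{q!}\,x^q=\frac{(j-l)!}{(1-x)^{j-l+1}}$$
now gives (8).

For (9), repeat the argument for multihypergraphs. Their edges are labelled ordered $d$-tuples of vertices, with repetitions allowed, and a multihypergraph with $b$ edges has weight $(w/d!)^b/b!$. This replaces $(1+w)^{\binom id}$ by $e^{w\varphi(i)}$ and leaves the tree series unchanged. Hence the right side of (9) counts multihypergraph cores. These include the simple cores with their original weights.

The last assertion follows by majorising the series. ∎

Suppose a connected hypergraph with parameters $\nu,\mu$ and $k\ge1$ has $b$ core edges. Its core then has $\nu'=rb-k=\nu-r(\mu-b)$ vertices. By Lagrange inversion applied to $t(x,w)^{\nu'}$, the number of such hypergraphs is
$$C_d(\nu,\mu;b)=\nu!\,\frac{\nu'}{\nu}\,\frac{(\nu/r!)^{\mu-b}}{(\mu-b)!}\,[t^{\nu'}w^b]F_k^c . \tag{10}$$

## 4. Proof of Theorem 3(a)

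In this section, $f_1\lesssim f_2$ and $f_1=O^*(f_2)$ mean $|f_1|\le C\Lambda^Cf_2$ for an absolute constant $C$. We write $f_1\approx f_2$ if $f_1\lesssim f_2\lesssim f_1$. We assume $k\ge B\Lambda^B$ with $B$ sufficiently large.

### 4.1 The contour

Take
$$t=T,\qquad s=ue^{\mathrm i\theta_1},\qquad v=\nu e^{\mathrm i\theta_2},\qquad w=ye^{\mathrm i\theta_3}.$$
Put $\omega=\theta_1-\theta_2$, and parametrise the torus by $(\omega,\theta_2,\theta_3)\in[-\pi,\pi]^3$. Let $|\theta|$ be the Euclidean norm of this triple, and let
$$Q(\theta)=\theta_2^2+\frac{\omega^2+\theta_3^2}{\eta},\qquad \|\theta\|^2=\theta_2^2+\frac{\omega^2}\eta+\frac{\theta_3^2}{\eta^2}.$$
Thus $|\theta|^2\le Q\le\|\theta\|^2$. Set
$$A=u\nu,\qquad P=\nu\lambda_*/r,\qquad \bar b=\mu-P=(k+\eta\nu)/r .$$
By (1), we have $A\asymp k/\eta$, $\bar b\approx k/\eta$ and $P\le\nu/r=O(k/\eta^2)$.

The terms of $e^{-\mathrm i(\theta_1+\theta_2)}G$ have the following weights and phases:
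$$W_l=\frac{Tu^l}{l!},\qquad \sigma_l=(l-1)\theta_1-\theta_2\qquad(l\ge2),$$
$$W'_l=\frac{yT^{d-l}\nu^l}{l!\,(d-l)!},\qquad \sigma'_l=\theta_3-\theta_1+(l-1)\theta_2\qquad(2\le l\le d).$$
We set $W_l'=0$ for $l>d$. Sums written without indices run over both families. Section 2 gives
$$\sum_lW_l=\nu-Tu,\qquad \sum_lW'_l=\bar b,\qquad \sum_llW_l=\sum_llW'_l=A .$$
By (3),
$$k=Nu-\nu-\mu+P, \tag{11}$$
so $\sum W=A-k<A$. Hence Lemma 4 applies on this torus. Define
$$D(\theta)=e^{-\mathrm i(\theta_1+\theta_2)}(sv-G)=k+\sum W(1-e^{\mathrm i\sigma}),$$
$$J(\theta)=\frac1k\sum W\sigma=\theta_1+\theta_2+\frac{\bar b}k\theta_3,\qquad V(\theta)=\sum W\sigma^2+kJ^2 .$$

**Lemma 5.** *On the whole torus:*

1. *$|J|\lesssim\|\theta\|$, $\ \sum W\sigma^2\lesssim kQ$, and $\sum W|\sigma|^q\lesssim k\|\theta\|^q$ for $q=3,4$;*
2. *$\operatorname{Re}D-k\gtrsim kQ$;*
3. *$|D/k|^2-1\gtrsim\|\theta\|^2$, and $V(\theta)\approx k\|\theta\|^2$.*

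*Proof.* **Part 1.** The bound on $J$ follows from $\bar b\approx k/\eta$.

The terms with $l=2$ have weights at most $A$ and phases $\omega$ and $\theta_3-\omega$, so they satisfy the stated bounds. For the others, note that $\sum_l(l-2)(W_l+W_l')=2k$. The ratios of successive weights are
$$\frac{W_{l+1}}{W_l}=\frac u{l+1},\qquad \frac{W'_{l+1}}{W'_l}=\frac{(d-l)(e^u-1)}{l+1}.$$
So both sequences at least halve at each step once $l\ge C\Lambda$. (If $u>1$ then $d<\Lambda$, and $W'_l$ vanishes in this range.) Therefore $\sum_{l\ge3}l^4(W_l+W'_l)\lesssim k$. Since the phases are $O(l|\theta|)$, part 1 follows.

**Part 2.** We first find indices $l_1,l_2\lesssim1$ with $W_{l_1},W'_{l_2}\gtrsim A$. If $u\le1$, take $l_1=2$, since $W_2=Tu^2/2\asymp A$. If $\alpha\le1$, take $l_2=2$, since $W'_2=\nu^2\lambda_*/(2T)\asymp A$.

In the remaining cases, part 1 gives $\sum_l l^2(W_l+W_l')\lesssim A$. So at least half of each of the sums $\sum_l lW_l=\sum_l lW'_l=A$ comes from $l\lesssim1$. This supplies the indices.

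Next we find a third large weight.

- If $u>1$ or $d<2l_2$, then $u\gtrsim\eta$, and so $W_{l_1+1}\gtrsim k$.
- Otherwise $l_1=2$ and $W'_{l_2+1}/W'_{l_2}\gtrsim\alpha$, and so $W'_{l_2+1}\gtrsim k$.

In either case we have three phases of weight $\gtrsim k$, and $\theta_1,\theta_2,\theta_3$ are integer combinations of them with coefficients $O^*(1)$. Since $1-\cos x\asymp\operatorname{dist}(x,2\pi\mathbb Z)^2$, we get $\operatorname{Re}D-k\gtrsim k|\theta|^2$.

This proves part 2 when $\alpha>1$. When $\alpha\le1$, the phases $\omega$ and $\theta_3-\omega$ have weights $\asymp k/\eta$, which supplies the remaining part of $Q$.

**Part 3.** Write $D/k=1+x_1+\mathrm ix_2$, so that $x_1\gtrsim Q$. From $|\sin x-x|\le x^2$ and part 1 we get $|x_2+J|\lesssim Q$. Hence
$$|\theta_3|/\eta\lesssim|J|+\sqrt Q\lesssim|x_2|+x_1+\sqrt{x_1}.$$
It follows that $\|\theta\|^2\lesssim x_1+x_1^2+x_2^2\le|D/k|^2-1$.

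The first inequality in the display also gives $\|\theta\|^2\lesssim J^2+Q$. Together with $\sum W\sigma^2\ge2(\operatorname{Re}D-k)\gtrsim kQ$, this proves the lower bound on $V$. The upper bound follows from part 1. ∎

### 4.2 Reduction to one integral

**The terms $l\ge1$ in (8).** Let $|w|=y=\lambda(r-1)!/N^r$ and $|z|\le N$, and put $\zeta_0=N/(2\lambda r^2)$. For $|\zeta|\le\zeta_0$ we have $|w\zeta^r|\le1/2$, so $\mathcal E$ is analytic on this disc. On its boundary,
$$|\mathcal E|=O(y\varphi(N)/\zeta_0)=O(\lambda^2).$$
By Schwarz's lemma, $|\mathcal E(\zeta)-\mathcal E(0)|\le1$ for $|\zeta|\le\zeta_0/(C\lambda^2)$. Cauchy's inequality then gives $|a_l/a_0|\le(C'\lambda^2/\zeta_0)^l$.

Now $|sv-G|\le2A$, $\ A\lambda^2/\zeta_0\le2\lambda^3\alpha^2$, and $(j-l)!/j!\le(e/j)^l$. So for $k/2\le j\le k$, the $l$th integrand in (8) is at most $(C\Lambda^5/k)^l$ times the zeroth in modulus. For these $j$, (7) yields
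$$F_j^+(T,ye^{\mathrm i\theta_3})=\Gamma_j\iint\Phi_j(\theta)\big(1+O^*(1/k)\big)\frac{d\omega\,d\theta_2}{(2\pi)^2}, \tag{12}$$
where
$$\Gamma_j=j!\,k^{-j-1}A\sqrt\eta\,e^{-\gamma},\qquad \Phi_j=\mathcal A(\theta)\,e^{-\mathrm ij(\theta_1+\theta_2)}(D/k)^{-j-1},$$
$$\mathcal A(\theta)=e^\gamma\,\frac{a_0(w,T+v)}{a_0(w,T)}\Big(\frac{1-\lambda_*e^{\mathrm i\theta_3}}{\eta}\Big)^{1/2}.$$

We have $\mathcal A(0)=1$. The logarithm of the quotient of the two $a_0$ factors has first and second derivatives $O^*(1)$, because $r\nu/N\le\alpha$. Thus $|\mathcal A|\le(1+\|\theta\|)e^{O^*(|\theta|)}$.

Since $|\theta|$ is bounded, Lemma 5 shows that the factor $e^{O^*(|\theta|)}$ is absorbed by $|D/k|^{-k/4}$. So for some $\varepsilon\gtrsim1$,
$$|\Phi_j(\theta)|\le C(1+\|\theta\|)(1+\varepsilon\|\theta\|^2)^{-k/8}\qquad(k/2\le j\le k). \tag{13}$$
In particular,
$$\int|\Phi_j|\,d\theta\lesssim(\eta/k)^{3/2}\approx(\det V)^{-1/2},$$
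where we identify the quadratic form $V$ with its matrix. Put
$$S=\Gamma_k(2\pi)^{-3/2}(\det V)^{-1/2}.$$
Then every Fourier coefficient of (12) is $O^*(S\Gamma_j/\Gamma_k)$.

**Disconnected cores.** Splitting off a component of smallest excess gives, coefficientwise,
$$0\le F_k^+-F_k^c\le\sum_{1\le j\le k/2}F_j^+F_{k-j}^+ .$$
For every $j\ge1$, (7), (9) and Lemma 5 give
$$F_j^+(T,y)\le C\sqrt\eta\;j!\,k^{-j-1}A\int_{\mathbb R}\frac{d\omega}{1+\varepsilon\omega^2/\eta}\lesssim j!\,k^{-j}.$$
All coefficients are nonnegative. Hence each Fourier coefficient of $(F_k^+-F_k^c)(T,ye^{\mathrm i\theta_3})$ is
$$\lesssim S\sum_{1\le j\le k/2}j!\,k^{-j}\frac{\Gamma_{k-j}}{\Gamma_k}=S\sum_{1\le j\le k/2}\binom kj^{-1}=O(S/k).$$
Let $f(b)=T^{\nu'}y^b[t^{\nu'}w^b]F_k^c$, where $\nu'=rb-k$. We have proved that, uniformly in $b\in\mathbb Z$,
$$f(b)=\Gamma_k\int\Phi_k(\theta)e^{-\mathrm ib\theta_3}\frac{d\theta}{(2\pi)^3}+O^*(S/k). \tag{14}$$

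### 4.3 Evaluation

By (13), the region $\|\theta\|>k^{-2/5}$ contributes $O(\eta^{3/2}e^{-k^{1/10}})$ to the integral, even after multiplication by $1+\|\theta\|$. This is negligible.

In the remaining region, Lemma 5 and Taylor's theorem give
$$-k\log(D/k)=\mathrm ikJ-\tfrac12V+(\text{a cubic form of size }O^*(k\|\theta\|^3))+O^*(k\|\theta\|^4).$$
Also, $\mathcal A\cdot(D/k)^{-1}$ equals 1, plus a linear form of size $O^*(\|\theta\|)$, plus $O^*(\|\theta\|^2)$. Therefore
$$\Phi_ke^{-\mathrm i\bar b\theta_3}=e^{-V/2}\Big(1+\Xi(\theta)+O^*\big((1+k\|\theta\|^2)^3/k\big)\Big), \tag{15}$$
where $\Xi$ is an odd polynomial with $|\Xi|\lesssim\|\theta\|+k\|\theta\|^3$. Gaussian integration in (14) gives, uniformly in $b$,
$$f(b)=S\Big(e^{-(b-\bar b)^2/(2P')}+O^*(k^{-1/2})\Big),\qquad P'=\frac1{(V^{-1})_{33}}\approx\frac k{\eta^2}. \tag{16}$$

Let $\Pi$ be a Poisson variable with mean $P$. Formula (10) says
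$$C_d(\nu,\mu;b)\,\frac{T^\nu y^\mu e^{-P}}{\nu!}=f(b)\,\frac{\nu'}\nu\,\mathbb P(\Pi=\mu-b). \tag{17}$$
We sum this over $b$ using (14). The error terms contribute $O^*(\eta S/k)$, because
$$\mathbb E|1-r\Pi/\nu|\le\eta+\sqrt{r/\nu}=O(\eta).$$
The integrand (15) is multiplied by
$$\mathbb E\big[(1-r\Pi/\nu)e^{\mathrm i(\Pi-P)\theta_3}\big]=(1-\lambda_*e^{\mathrm i\theta_3})\exp\big(P(e^{\mathrm i\theta_3}-1-\mathrm i\theta_3)\big),$$
whose modulus is at most $\eta(1+\|\theta\|)$.

Since $P=O(k/\eta^2)$, the product is $\eta$ times an expansion of the form (15), with $V$ replaced by $V'=V+P\theta_3^2\approx V$. The odd term integrates to zero. Thus
$$C_d(\nu,\mu)\,\frac{T^\nu y^\mu e^{-P}}{\nu!}=\frac{\eta\,\Gamma_k}{(2\pi)^{3/2}\sqrt{\det V'}}\big(1+O^*(1/k)\big). \tag{18}$$

In the coordinates $(\theta_1,\theta_2,\theta_3)$, summing the weights gives
$$V'=\begin{pmatrix}u^2N&-A&0\\-A&\nu^2\lambda/N&A\\0&A&\mu+\bar b^2/k\end{pmatrix}.$$
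Write $x=\lambda-1$. Then $\alpha=x+\eta$ and $r\bar b=k+\eta\nu$, and (3) gives $r^2\mu=Nx+T\eta-k$. Substituting these three relations,
$$\begin{aligned}\frac{r^2k\det V'}{A^2}&=r^2\big(x(k\mu+\bar b^2)-ku^2N\big)\\&=\eta\big(x\eta\nu^2-k(Tx+N\eta)\big)\\&=\eta\big(r^2\mu(Tx+N\eta)-\alpha^2NT\big).\end{aligned}$$
By (5), this means
$$k\det V'=A^2\eta\mu\nu\beta. \tag{19}$$
Insert (19) into (18) and apply Stirling's formula to $k!$ and $\nu!$. By (11), $T^{-\nu}e^{P-k}=e^{\nu+\mu}T^T/N^N$. The result is Theorem 3(a). ∎

### 4.4 The core of a connected hypergraph

**Proposition 6.** *Let $\alpha$ be bounded and $k$ large. Then $\tau\asymp r\sqrt\mu$. For $\nu'\equiv\nu\pmod r$, the core of a uniformly random connected hypergraph with $\nu$ vertices and $\mu$ edges has order $\nu'$ with probability*
$$\frac r{\sqrt{2\pi}\,\tau}\Big(e^{-(\nu'-\eta\nu)^2/(2\tau^2)}+O(k^{-1/2})\Big).$$

*Proof.* Here $P\asymp P'\asymp\mu\asymp k/\eta^2$, and $\det V'=(1+P/P')\det V$. Put $x=b-\bar b=(\nu'-\eta\nu)/r$. By (16)–(18), the probability is
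$$\sqrt{1+P/P'}\,\Big(e^{-x^2/(2P')}+O(k^{-1/2})\Big)\Big(1+\frac{rx}{\eta\nu}\Big)\mathbb P(\Pi=P-x).$$
Uniformly in $x$,
$$\mathbb P(\Pi=P-x)=(2\pi P)^{-1/2}e^{-x^2/(2P)}+O(1/P),\qquad |x|\,\mathbb P(\Pi=P-x)=O(1).$$
Moreover $r/(\eta\nu)\asymp(Pk)^{-1/2}$. This proves the statement with $r^2PP'/(P+P')$ in place of $\tau^2$.

The upper left $2\times2$ minor of $V'$ is $A^2(\lambda-1)$. So (19) gives $P+P'=\eta\mu\nu\beta/(k(\lambda-1))$. Hence $P/(P+P')=\Theta\psi(u)/\eta$, and the two expressions for the variance agree. ∎

## 5. Proof of Theorem 3(b)

Let $C_1$ be a large constant depending on $\bar c$. If $\alpha\le C_1\log\kappa$, the result follows from part (a) and (2). So assume $\alpha>C_1\log\kappa$. Then
$$\mu\asymp\kappa\alpha,\qquad k\asymp\kappa\alpha^2\asymp Nu^2,\qquad N\asymp\kappa d^2,\qquad d=\Omega(\alpha).$$
In particular $d\ge3$ and $\gamma=\alpha/2$. For $C_1$ large, every error below of the form $k^{O(1)}e^{-\Omega(\alpha)}$ is $O(1/k)$.

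Let $N_1=\lceil N\rceil$. Choose $\mu$ independent uniform $d$-subsets of $[N_1]$, and let $U$ be the size of their union.

**The law of $U$.** The polynomial $\mathbb E(1+x)^{N_1-U}$ is, up to a constant factor, the reversal of $(x^d\partial_x^d)^\mu(1+x)^{N_1}$. By Rolle's theorem it has only real zeros. So $U$ is distributed as a sum of independent Bernoulli variables, as observed in [12]. For any such sum with variance $\sigma^2$, Platonov's local limit bound (see [9]) states that
$$\mathbb P(U=j)=(2\pi\sigma^2)^{-1/2}e^{-(j-\mathbb EU)^2/(2\sigma^2)}+O(\sigma^{-2})$$
for all integers $j$, with an absolute implied constant.

By (3), $d\mu/N=u+O(u^2e^{-\alpha})$. Put $\bar u=d\mu/N_1$ and $q=(1-d/N_1)^\mu=e^{-\bar u}+O(\alpha/N)$. The function $z\mapsto z(1-e^{-d\mu/z})$ has bounded derivative, so
$$\mathbb EU=N_1(1-q)=\nu+O(\alpha).$$
Counting pairs of uncovered vertices gives
$$\begin{aligned}\sigma^2&=N_1q(1-q)-N_1(N_1-1)q^2\Big[1-\Big(1-\frac d{(N_1-1)(N_1-d)}\Big)^\mu\Big]\\&=N_1e^{-\bar u}(1-e^{-\bar u}-\bar ue^{-\bar u})+O(\alpha)\\&=\frac{\nu T}N\Big(1-\frac u{e^u-1}\Big)\big(1+O(1/\kappa)\big).\end{aligned}$$
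Logarithmic differentiation of (3) gives
$$\beta=1-\frac u{e^u-1}+\frac{du}{e^{du}-1}-\frac{\alpha}{e^\alpha-1}=\Big(1-\frac u{e^u-1}\Big)\big(1+O(\alpha e^{-\alpha})\big).$$
Since $\sigma^2\asymp k\asymp\kappa\alpha^2$, we conclude that
$$\mathbb P(U=\nu)=\big(1+O(\kappa^{-1/2})\big)\sqrt{\frac N{2\pi\nu T\beta}}\asymp k^{-1/2}. \tag{20}$$

**Connectivity.** Two of the sets coincide with probability at most $\mu^2(d/N_1)^d=O(1/k)$.

If the sets do not form a connected hypergraph on their union, then some $j\le\mu/2$ of them are disjoint from all the others. Fix $j$ sets and expose their $jd$ vertices one at a time. Let $\varepsilon$ be a small constant.

While their union has fewer than $\varepsilon jd$ elements, the next vertex is a repeat with probability $O(\varepsilon)$, because $\mu d=O(N)$. So the final union has fewer than $\varepsilon jd$ elements with probability at most
$$2^{jd}\,O(\varepsilon)^{jd/2}\le e^{-jd}.$$
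If the union is larger, the other sets all avoid it with probability at most $\exp(-\varepsilon jd^2\mu/(2N_1))=e^{-\Omega(j\alpha)}$. The probability of disconnection is therefore at most $\sum_{j\ge1}2\mu^je^{-\Omega(j\alpha)}=O(1/k)$.

**Conclusion.** It follows that
$$\binom{N_1}\nu\,\mu!\,C_d(\nu,\mu)\binom{N_1}d^{-\mu}=\mathbb P(U=\nu)+O(1/k).$$
We have $\mu dr/N_1=\alpha+O(1/\kappa)$, $\ \mu d^3/N^2=O(1/\kappa)$ and $(1-\nu/N_1)^d\le e^{-\alpha/2}$. Hence
$$\binom{N_1}d^\mu=\big(\varphi(N_1)-\varphi(N_1-\nu)\big)^\mu e^{-\alpha/2+O(1/\kappa)}.$$
By (4), $h(N_1)=h(N)+O(1/N)$. Stirling's formula and (20) now give
$$C_d(\nu,\mu)=\big(1+O(\kappa^{-1/2})\big)e^{-\gamma}(2\pi\mu\beta)^{-1/2}(e/\mu)^\mu\nu^\nu e^{h(N)}.$$
Since $\eta=1+O(1/k)$, this agrees with (6). ∎

## 6. Proof of Theorem 1

Since $u_0\le c\le\bar c$, the estimates (2) apply. Note that $y_0\varphi'(n)=c$ and $n\ge\kappa_0r^2$. Define
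$$\tilde\mu=y_0\big(\varphi(n)-\varphi(n-\nu)\big),\qquad I(\nu,\mu)=\mu\log\frac\mu{\tilde\mu}-\mu+\tilde\mu+h(n)-h(N).$$
We first expand $I$, and then show that it is the exponent of the probability we want.

### 6.1 The quadratic term

At $(\nu_0,\mu_0)$ we have $\mu=\tilde\mu$ and $N=n$. The linear part of $\mu-\tilde\mu$ there is $Y$. The linear part of
$$h'(n)=\frac{\mu}{\tilde\mu}\,c\big(1-(1-\nu/n)^r\big)+\log(1-\nu/n)$$
is $u_0Y/\mu_0-\eta_0X/T_0$. So the quadratic Taylor polynomial of $2I$ is
$$\frac{Y^2}{\mu_0}+\frac1{h_0''(n)}\Big(\frac{u_0Y}{\mu_0}-\frac{\eta_0X}{T_0}\Big)^2 .$$
By the first expression in (5), this form equals $\Delta^2$. By the second, it is positive definite and
$$(\det\Sigma)^{-1/2}=\eta_0\sqrt{\frac n{T_0\mu_0\nu_0\beta_0}}. \tag{21}$$

### 6.2 A uniform bound on the remainder

Define $\hat u$ by $\nu=n(1-e^{-\hat u})$, and put
$$\xi_1=\log(\hat u/u_0),\qquad \xi_2=\log(u/\hat u).$$
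Regarding $\lambda$ as a function of $u$, we obtain from (3) and (4) the exact identities
$$\log\frac\mu{\tilde\mu}=\log\frac{\lambda(\hat u)}{\lambda(u_0)}+\log\frac{1+\psi(u)}{1+\psi(\hat u)},$$
$$h(n)-h(N)=\nu\int_u^{\hat u}\frac{x(\psi(x)-\psi(u))}{4(1+\psi(x))\sinh^2(x/2)}\,dx .$$

With respect to $\log u$, the derivatives of $\log\lambda$ and $\log(1+\psi)$ are $\eta$ and $\beta$. By Section 2, the derivatives of $\log\eta$, $\log\beta$ and $\log\psi'$ are bounded. So for small $|\xi|$,
$$\log(\mu/\tilde\mu)=\eta_0\xi_1\big(1+O(|\xi|)\big)+\beta_0\xi_2\big(1+O(|\xi|)\big),$$
$$h(n)-h(N)=\frac{\nu_0\beta_0u_0^2}{8\sinh^2(u_0/2)}\,\xi_2^2\big(1+O(|\xi|)\big).$$
Define
$$|\xi|_*^2=\mu_0(\eta_0\xi_1+\beta_0\xi_2)^2+\frac{\nu_0\beta_0u_0^2}{4\sinh^2(u_0/2)}\,\xi_2^2 .$$
By (2), $\nu_0\beta_0\asymp k_0$ and $\mu_0\beta_0^2=O(k_0)$. Hence
$$|\xi|_*^2\asymp\mu_0\eta_0^2\xi_1^2+k_0\xi_2^2\asymp\kappa_0(\Lambda_0\xi_1^2+\Lambda_0^2\xi_2^2),\qquad 2I=|\xi|_*^2\big(1+O(|\xi|)\big). \tag{22}$$

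Let $\xi^\circ$ be the linear part of $\xi$ as a function of $(\nu-\nu_0,\mu-\mu_0)$. For bounded $x$, the functions $\log(1-e^{-x})$ and $\log\psi(x)$ have first derivatives $\asymp1$ and second derivatives $O(1)$ with respect to $\log x$. Since $\nu=n(1-e^{-\hat u})$ and $k/\nu=\psi(u)$, it follows that
$$|\xi^\circ|\asymp|\nu/\nu_0-1|+|k/k_0-1|,$$
and that $\xi=\xi^\circ+O(|\xi^\circ|^2)$ whenever this quantity is small.

Comparing quadratic terms with §6.1 gives $|\xi^\circ|_*=\Delta$. By (22), $|\xi^\circ|=O(\Delta/\sqrt{\kappa_0\Lambda_0})=O(\delta)$, which is small. Consequently $|\xi-\xi^\circ|_*=O(\Delta^2/\sqrt{\kappa_0})$. We obtain
$$I=\frac{\Delta^2}2+O\Big(\frac{\Delta^3}{\sqrt{\kappa_0}}\Big),\qquad |\xi_1|+\Lambda_0|\xi_2|=O\Big(\frac\Delta{\sqrt{\kappa_0}}\Big). \tag{23}$$
Each of $\nu,\mu,u,\eta,\beta,\kappa$ and $n-\nu$ equals its value at $(\nu_0,\mu_0)$ times $1+O(|\xi|)$. In particular, Theorem 3(b) applies to $(\nu,\mu)$.

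### 6.3 The expected number of components

The expected number of components with $\nu$ vertices and $\mu$ edges is
$$\mathcal Z=\binom n\nu C_d(\nu,\mu)\,p^\mu(1-p)^{\binom nd-\binom{n-\nu}d-\mu}.$$
We have $p\binom nd=y_0\varphi(n)$, and so
$$p^\mu=y_0^\mu\exp\Big(\frac{\mu dr}{2n}+O(1/\kappa_0)\Big).$$
Also
$$p\binom{n-\nu}d=y_0\varphi(n-\nu)\prod_{i=0}^{d-1}\Big(1-\frac{i\nu}{(n-\nu)(n-i)}\Big)=y_0\varphi(n-\nu)-\frac{\nu\lambda_0e^{-r\hat u}}{2n}+O(1/\kappa_0).$$
Here the second-order terms of the product contribute $O\big((d/n)(d\hat u)^2e^{-d\hat u}\big)=O(d/n)$.

Replacing the power of $1-p$ in $\mathcal Z$ by $\exp\big(-p\binom nd+p\binom{n-\nu}d\big)$ omits one further factor. If $d\ge3$, this factor is $1+O(1/n)$. If $d=2$, it is
$$\exp\big(p\mu-p\tilde\mu/2+O(1/n)\big)=\exp\Big(\frac{\lambda^2-\lambda_*^2}4+O(|\xi|+1/n)\Big).$$

We have $N/n=1+O(|\xi_2|)$. Both $\lambda_*$ and $\lambda_0e^{-r\hat u}$ equal $\lambda_0e^{-\alpha_0}+O(|\xi|)$. So (3) and (23) give
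$$\frac{\mu dr-\nu\lambda_0e^{-r\hat u}}n=\frac{\alpha N}n+\frac\nu n\big(\lambda_*-\lambda_0e^{-r\hat u}\big)=\alpha+O\Big(\frac\Delta{\sqrt{\kappa_0}}\Big).$$
Altogether,
$$p^\mu(1-p)^{\binom nd-\binom{n-\nu}d-\mu}=y_0^\mu\exp\Big(-\tilde\mu+\gamma+O\Big(\frac{1+\Delta}{\sqrt{\kappa_0}}\Big)\Big).$$
Theorem 3(b), formula (6) and Stirling's formula now yield
$$\mathcal Z=\frac\eta{2\pi}\sqrt{\frac n{(n-\nu)\mu\nu\beta}}\;\exp\Big(-I+O\Big(\frac{1+\Delta}{\sqrt{\kappa_0}}\Big)\Big).$$
By (21) and (23), $\mathcal Z=g(\nu,\mu)\exp\big(O((1+\Delta^3)/\sqrt{\kappa_0})\big)$.

### 6.4 From components to the largest component

Given that a particular $\nu$-set spans a component with $\mu$ edges, the rest of the hypergraph is distributed as $H_d(n-\nu,p)$. Let $q$ be the probability that the rest has a component of order at least $\nu$. Then
$$(1-q)\mathcal Z\le\mathbb P(L=\nu,M=\mu)\le\mathcal Z .$$

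The order of the component of a given vertex of $H_d(n-\nu,p)$ is dominated by the total progeny of a branching process with offspring law $r\cdot\mathrm{Bin}\big(\binom{n-\nu-1}r,p\big)$. Since $\lambda_0e^{-\alpha_0}\le e^{-\alpha_0/2}$ and $r\hat u\ge3\alpha_0/4$, the offspring mean is at most
$$\lambda_0e^{-r\hat u}\le e^{-\alpha_0/4}=1-\Omega(\eta_0).$$
The offspring variance is at most $r$. So the total progeny has second moment $O(r/\eta_0^3)$. Counting vertices in components of order at least $\nu$, and using $\nu=\Omega(n\eta_0/r)$, we get
$$q=O\Big(\frac{nr}{\eta_0^3\nu^3}\Big)=O(\kappa_0^{-2}).$$
This proves Theorem 1. ∎

## 7. Proof of Theorem 2

Now $\alpha_0\le rc$ is bounded, so $k\asymp\kappa_0\asymp\mu_0\eta_0^2$.

**(a)** Given $L=\nu$ and $M=\mu$, the largest component is, after relabelling, uniform among connected hypergraphs with these parameters. So Proposition 6 gives the conditional law of $R$.

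As a function of $\psi=k/\nu$, the quantity $\eta$ has derivative $\Theta$ and second derivative $O(\eta/\psi^2)$. Therefore
$$\eta\nu=\ell+O(\eta_0\nu_0|\xi^\circ|^2).$$
The quantity $\Theta\psi(u)/\eta$ has bounded derivative in $\log u$, and Proposition 6 gives $1-\Theta\psi(u)/\eta\asymp1$. Hence
$$\tau=\tau_0\big(1+O(|\xi|)\big),\qquad \tau_0\asymp r\sqrt{\mu_0}\asymp\eta_0\nu_0/\sqrt{\kappa_0}.$$
In particular $(\eta\nu-\ell)/\tau_0=O(\Delta^2/\sqrt{\kappa_0})$.

So replacing $(\eta\nu,\tau)$ by $(\ell,\tau_0)$ in Proposition 6 changes its error term to $O((1+\Delta^2)/\sqrt{\kappa_0})$. Multiplying by the estimate of Theorem 1 proves (a).

**(b)** Put $p=m/\binom nd$. The expected number of components of $H_d(n,m)$ with $\nu$ vertices and $\mu$ edges is exactly
$$\mathcal Z\cdot\frac{\mathbb P\big(\mathrm{Bin}(\binom{n-\nu}d,p)=m-\mu\big)}{\mathbb P\big(\mathrm{Bin}(\binom nd,p)=m\big)}.$$
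Here $\rho^d\asymp1$, $\ m\ge\mu_0=\Omega(\kappa_0)$ and $p=O(1/n)$. By §6.3, the binomial variable in the numerator has mean
$$m-\tilde\mu+O(1)=m\rho^d\big(1+O(|\xi|+1/m)\big).$$
Also $|Y|\le\Delta\sqrt{\mu_0}$, and
$$\mu-\tilde\mu=Y+O(X^2/n)=Y+O\big(\Delta^2\sqrt{\mu_0/\kappa_0}\big).$$
By Stirling's formula, the quotient of binomial probabilities is therefore
$$\rho^{-d/2}\exp\Big(-\frac{Y^2}{2m\rho^d}+O\Big(\frac{1+\Delta^3}{\sqrt{\kappa_0}}\Big)\Big).$$

The rest of the hypergraph is now $H_d(n-\nu,m-\mu)$. A binomial variable with integer mean has that mean as a median. So an increasing event is at most twice as likely in this model as in $H_d(n-\nu,p')$, where $p'=(m-\mu)/\binom{n-\nu}d$. The offspring mean for the latter is
$$\frac{rd(m-\mu)}{n-\nu}=\lambda_0e^{-r\hat u}-\frac{rd(\mu-\tilde\mu)}{n-\nu}=\lambda_0e^{-r\hat u}+O(\delta\eta_0).$$
For small $\delta$ this is $1-\Omega(\eta_0)$, so the argument of §6.4 applies. The proof of (a) is unchanged. ∎
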